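# DARK ENERGY, DARK MATTER AND A GENERAL BAROTROPIC FLUID

Claude

*Autonomous unpublished manuscript*

**Abstract**

The unification of dark matter and dark energy is studied for an arbitrary equation of state $p(\rho)$. In relativistic linear theory, with baryons and any $c_s^2\ge0$, we prove that a single length controls both the scale dependence of the gravitational potential and the departure of the Hubble diagram from $\Lambda$CDM. If the potential is undistorted to 10% for $k\le0.1\,h\,{\rm Mpc}^{-1}$, the distance modulus lies within $2\times10^{-5}$ mag of a $\Lambda$CDM one up to $z=2.5$. Fast transitions and superluminal sound do not weaken this bound. Without baryons, a bound on the expansion rate is also proved when $c_s^2$ has arbitrary sign.

PACS number(s): 98.80.-k, 95.35.+d, 95.36.+x

---

Most of the energy of the Universe is known only through gravity. One part, dark matter, clusters and builds the potential wells of galaxies. The other, dark energy, has negative pressure and produces the acceleration revealed by type Ia supernovae [1, 2]. The $\Lambda$CDM model describes them by two unrelated components, dust and a cosmological constant.

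A more economical proposal uses one fluid for both. The best known example is the Chaplygin gas ($\alpha=1$) and its generalization [3, 4, 5],
$$p=-A/\rho^{\alpha}.\tag{1}$$
Here we treat all barotropic laws $p=p(\rho)$ at once, and determine how far the expansion can depart from $\Lambda$CDM if the fluid is to form structures.

In reference [6], Colistete, Fabris, Gonçalves and de Souza compared the case $\alpha=1$ with supernova distances. Their best fit had no separate matter and $\bar A=A/\rho_0^2\simeq0.847$. It was slightly better than the $\Lambda$CDM fit, which they took as support for unification.

In reference [7], Sandvik, Tegmark, Zaldarriaga and Waga found numerically that the power spectrum requires $|\alpha|\lesssim10^{-5}$. From the size of the pressure term, they argued that any viable barotropic model must be indistinguishable from $\Lambda$CDM. This general claim has been disputed. Baryons keep clustering when the fluid does not [8], and their spectrum is acceptable for a superluminal gas [9], although that gas fails the integrated Sachs-Wolfe test [10]. In references [11, 12] it was argued that a fast change of pressure at $z\gtrsim2$ evades the conclusion of [7]. A sharp transition to constant $p/\rho$ was later excluded [13], while a recent fit finds the model of [12] viable when the transition is very early [14]. There are also limits on a constant sound speed [15] and on one binned in redshift [16]. Each of these calculations concerns a family with finitely many parameters. We know of no earlier proof of a bound for an arbitrary $p(\rho)$.

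We consider a flat expanding Universe containing pressureless baryons and the dark fluid, and neglect radiation. The function $p(\rho)$ is continuously differentiable, $\rho+p>0$, and $\delta p=c_s^2\delta\rho$ with $c_s^2=dp/d\rho$. The fluid starts as dust, in the sense that $\int_0^1|c_s^2|\,da/a<\infty$. No upper limit is placed on $c_s^2$ or on its rate of change. We set $c=H_0=1$, with $a=1$ at the epoch of observation, and define
$$\Omega_b=\frac{8\pi G}{3}a^3\rho_b,\qquad \Omega_d(a)=\frac{8\pi G}{3}a^3(\rho+p),\qquad \Omega=\Omega_b+\Omega_d .\tag{2}$$
The Friedmann and conservation equations give
$$\frac{dH^2}{d(a^{-3})}=\Omega,\qquad \frac{d\Omega}{d\ln a}=-3c_s^2\,\Omega_d .\tag{3}$$
Thus $\Lambda$CDM is the case of constant $\Omega$. In general $\Omega$ has a finite positive limit as $a\to0$, and it is nonincreasing if $c_s^2\ge0$. We write $\Omega_0=\Omega(1)$ and $f=1-\Omega_b/\Omega_0$.

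The quantity $\tau=1/H$ increases from $0$ to $1$. It is convenient to use as time variable
$$X=\int_0^\tau a\,d\tilde\tau,\qquad X_0=X(a=1).\tag{4}$$
It satisfies $HX\le a$, and $HX/a\to3/5$ as $a\to0$. With primes denoting conformal time derivatives, $H'=-3\Omega/(2a^2)$ and $X'=3\Omega/(2aH^2)$.

For the perturbations we use the synchronous gauge comoving with the baryons. Let $\delta_b$ be their density contrast, $F=\delta\rho/(\rho+p)$, $\theta$ the velocity divergence of the fluid, and $Z=-k^2\eta$, where $\eta$ is the metric perturbation of reference [17]. The Einstein constraints and conservation laws of that reference become
$$aH\delta_b'+\frac{3}{2a}(\Omega_b\delta_b+\Omega_dF)=Z,\qquad Z'=-\frac{3\Omega_d\theta}{2a},\tag{5}$$
$$\delta_b'-F'=\theta,\qquad (a\Omega_d\theta)'=k^2a\Omega_dc_s^2F=-\frac{k^2\Omega'}{3H}F .\tag{6}$$
They hold at all wavelengths. The gauge invariant potential $\Phi$, which lensing measures, is given by
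$$k^2\Phi=-\frac{3Q}{2a},\qquad Q=\Omega_b\delta_b+\Omega_dF+\frac{3H\Omega L}{k^2},\qquad L=\frac{a\Omega_d\theta}{\Omega}.\tag{7}$$

Introduce
$$u=\frac{3Q}{2H},\qquad R=Z-HL,\qquad b=\frac{3\Omega_b}{2H}(\delta_b-F),\qquad \kappa=\frac{2k^2}{9}.\tag{8}$$
The second equation (5) reads $Z'=H'L$, so $R'=-HL'$. The second equation (6) reads $\Omega L'=-\Omega'[L+k^2F/(3H)]$, and by (7) the bracket equals $\kappa(u-b)/\Omega$. When $Q$ is differentiated the terms in $\Omega'$ cancel, and the first equation (5) gives
$$Q'=\Omega\delta_b'-\frac{\Omega L}{a}+\frac{3H'\Omega L}{k^2}=\frac{H'}{H}Q+\frac{\Omega R}{aH}.$$
Finally, $\theta=2H^2LX'/(3\Omega_d)$. We take the growing adiabatic mode, for which $u$, $L$ and $\delta_b-F$ vanish as $a\to0$, normalized by $R\to1$. Then
$$du=R\,dX,\qquad dR=-H\,dL,\qquad dL=\kappa(u-b)\,d(1/\Omega),\qquad b=\frac{\Omega_b}{H}\int_0^X\frac{H^2L}{\Omega_d}\,d\tilde X .\tag{9}$$
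Here and below, $d(1/\Omega)$ is the increment forward in time. For $\Omega_b=0$, this is the usual system for the potential and the curvature perturbation [18]. It has the form of a vibrating string [19] with mass element $d\sigma=H\,d(1/\Omega)$.

Since $\Phi=-Hu/(k^2a)$, the potential evolves by the factor
$$\frac{\Phi_k(a=1)}{\Phi_k(a\to0)}=\frac53X_0\,T(k),\qquad T(k)=\frac{u(X_0)}{X_0}.\tag{10}$$
One has $T(0)=1$ in every model, and $T\equiv1$ in $\Lambda$CDM. Thus $T^2$ is the distortion of the shape of the power spectrum of $\Phi$, independently of its normalization.

Put $v=(u-b)/X$. Integrating (9) gives
$$T=1-\kappa\int_0^{X_0}\Big(1-\frac{Y}{X_0}\Big)v(Y)\,Y\,d\sigma(Y),\tag{11}$$
$$v(X)=1-\kappa\int_0^XK(X,Y)\,v(Y)\,Y\,d\sigma(Y),\qquad K=1-\frac YX+\frac{\Omega_b}{XH(X)H(Y)}\int_Y^X\frac{H^2}{\Omega_d}\,d\tilde X .\tag{12}$$

The baryon term can be bounded for any expansion history. By Chebyshev's integral inequality, the mean of the product of an increasing and a decreasing function is at most the product of their means. Applied to $a(\tau)$ and $\tau^{-2}$, this gives
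$$\int_Y^XH^2\,d\tilde X=\int_{\tau(Y)}^{\tau(X)}\frac{a\,d\tau}{\tau^{2}}\le(X-Y)H(X)H(Y).\tag{13}$$
If $c_s^2\ge0$, then $\Omega_b/\Omega_d\le1/f-1$ at all times, and therefore
$$0\le K(X,Y)\le\frac1f\Big(1-\frac YX\Big).\tag{14}$$
If $\Omega_b=0$, (14) holds with $f=1$ for either sign of $c_s^2$. In both cases $m=\int Y|d\sigma|\le\int a\,|d(1/\Omega)|$ is finite, and the $n$-th term in the iteration of (12) is bounded by $(\kappa m/f)^n/n!$. Hence (12) has a unique bounded solution, jointly continuous in $X\in[0,X_0]$ and $k$.

We first treat stable fluids, $c_s^2\ge0$, for which $d\sigma\ge0$. Define a length $\ell$, which depends only on the background, by
$$\ell^2=\frac29\int W\,d(1/\Omega)=\frac23\int_0^1W\,\frac{\Omega_d}{\Omega^2}\,c_s^2\,\frac{da}{a},\qquad W=HX\Big(1-\frac X{X_0}\Big).\tag{15}$$
Let $N(X)=\kappa\int_0^X(1-Y/X_0)Y\,d\sigma$ and $I(X)=\int_0^Xv\,dN$. Then $N(X_0)=k^2\ell^2$ and $I(X_0)=1-T$.

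Suppose that $v\ge0$ on $[0,X_0]$ for a given $k$. Because $1-Y/X\le1-Y/X_0$, equations (12) and (14) imply
$$1\ge v(X)\ge1-\frac{I(X)}{f}\ge1-\frac{1-T}{f}.\tag{16}$$
The first inequality gives $I\le N$. The second gives $dI\ge(1-I/f)\,dN$, so $(f-I)e^{N/f}$ is nonincreasing from its initial value $f$. Consequently
$$1-k^2\ell^2\le T(k)\le1-f+f\,e^{-k^2\ell^2/f}.\tag{17}$$

It remains to find when $v$ stays positive. At $k=0$ we have $v\equiv1$. If $\min_Xv$ ever reaches zero, by continuity it does so at a first wavenumber $k_1$, where (16) and (17) still hold. They give $T(k_1)\le1-f$ and $k_1^2\ell^2\ge f$. So (17) is valid throughout $[0,k_*]$ if $T>1-f$ on that interval, and also if $k_*^2\ell^2<f$. This proves the first result.

**Theorem 1.** *Let $c_s^2\ge0$ and $0<\epsilon<f$. If $T(k)\ge1-\epsilon$ for all $k\le k_*$, then*
$$k_*^2\ell^2\le-f\ln(1-\epsilon/f).\tag{18}$$
*Conversely, if $k_*^2\ell^2\le\epsilon$, then $1-\epsilon\le T(k)\le1$ for all $k\le k_*$.*

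The necessary and the sufficient condition agree to first order in $\epsilon$. If the whole change of pressure is squeezed into a vanishing time interval, then $K\to0$ and $v\to1$ on that interval, and $T\to1-k^2\ell^2$ for every $k$. A fast transition therefore attains the largest suppression that (17) permits.

We now turn to the supernova test, which uses
$$D_L=(1+z)\int_0^z\frac{d\tilde z}{H},\qquad \mu=5\log_{10}(D_L/{\rm Mpc})+25 .\tag{19}$$
Write $y=a^{-3}$ and $x=H^2$, and fix two redshifts $z_1<z_2$. The flat $\Lambda$CDM model with the same expansion rate at both is
$$H_\Lambda^2=x_1+\Omega_*(y-y_1),\qquad \Omega_*=\frac{x_2-x_1}{y_2-y_1}.$$
By (3), $dy/dx=1/\Omega$. The difference between $y(x)$ and its chord is given by the Dirichlet Green function of $-d^2/dx^2$. Hence, for $z_1\le z\le z_2$,
$$\frac{H_\Lambda^2}{H^2}-1=\frac{\Omega_*}{x}\int_{z_1\le\tilde z\le z_2}\Gamma(x,\tilde x)\,d(1/\Omega),\qquad \Gamma=\frac{(x_<-x_1)(x_2-x_>)}{x_2-x_1},\tag{20}$$
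where $x_<$ and $x_>$ are the smaller and the larger of $x$ and $\tilde x$. For $z_1=0$ we have $0\le\Gamma/x\le1-\tilde\tau^2$.

To compare (20) with (15), we need a lower bound on $W$. Assume $c_s^2\ge0$ and $\Omega_0\le1$, the latter meaning that $p\le0$ today. Since $\Omega$ is nonincreasing, $x\le1+\Omega(a)(y-1)$, so $x/\Omega(a)\le y/\Omega_0$. At an earlier time $\tilde\tau=s\tau$, the same monotonicity gives
$$\tilde y\le y+\frac{x(s^{-2}-1)}{\Omega(a)}\le\frac{y}{\Omega_0s^2}.$$
Thus $\tilde a\ge a\,\Omega_0^{1/3}s^{2/3}$, and integration over $s$ yields $X\ge\gamma a\tau$ with $\gamma=\frac35\Omega_0^{1/3}$. Also $X_0-X\ge a(1-\tau)$. Therefore
$$\frac1W=\frac\tau X+\frac{\tau}{X_0-X}\le\frac1a\Big(\frac1\gamma+\frac{\tau}{1-\tau}\Big).\tag{21}$$
Since $\gamma\le3/5$, it follows that
$$\frac{1-\tau^2}{W}\le\frac{1+\frac35\tau-\frac25\tau^2}{\gamma a}\le\frac{5}{4\gamma a}.\tag{22}$$
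Inserting (22) into (20), and the result into (19), we obtain the main bound.

**Theorem 2.** *Let $c_s^2\ge0$ and $\Omega_0\le1$. Compare the model with the flat $\Lambda$CDM model having the same $H$ at $z=0$ and $z=z_2$. For $0\le z\le z_2$, with $H_0$ restored,*
$$1\le\frac{H_\Lambda^2}{H^2}\le1+\Delta,\qquad 0\le\mu-\mu_\Lambda\le\frac52\log_{10}(1+\Delta),\qquad \Delta=\frac{75}{8}\,\frac{\Omega_*}{\Omega_0^{1/3}}\,(1+z_2)\,H_0^2\ell^2 .\tag{23}$$

Together with (18), this limits the departure from $\Lambda$CDM to order $\epsilon H_0^2/k_*^2$. That order cannot be improved. A single narrow step of pressure inside $(0,z_2)$, with $k_*^2\ell^2=\epsilon$, passes the test of Theorem 1, and by (20) it produces a departure of this order.

One might still try to cancel the damping by alternating epochs of positive and negative $c_s^2$, so that the integral (15) vanishes. We now exclude this for $\Omega_b=0$, which is the setting of the best fit of [6] and of the perturbation equation of [7]. The string then has masses of both signs, as in reference [20].

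Consider the Hilbert space of functions on $[0,X_0]$ that vanish at both ends, with $\|\varphi\|^2=\int(d\varphi/dX)^2dX$. The function $G_Y(X)=G(X,Y)=X_<(1-X_>/X_0)$ satisfies $\langle G_Y,\varphi\rangle=\varphi(Y)$. Define
$$\mathcal A=\int|G_Y\rangle\langle G_Y|\,d\sigma(Y),\qquad\text{so that}\qquad \langle\varphi,\mathcal A\psi\rangle=\int\varphi\psi\,d\sigma .$$
This operator is self-adjoint, so its eigenvalues $\lambda_j$ are real. It is of trace class because $\int G(Y,Y)|d\sigma|\le m$. For a trace class operator, $\prod_j(1-\kappa\lambda_j)=\sum_n(-\kappa)^n\,{\rm tr}\wedge^n\!\mathcal A$ [21]. Here ${\rm tr}\wedge^n\!\mathcal A$ is the integral, with respect to $d\sigma^n$ over $Y_1<\dots<Y_n$, of
$$\det G(Y_i,Y_j)=Y_1(Y_2-Y_1)\cdots(X_0-Y_n)/X_0 .$$
Iterating (12) with $K=1-Y/X$ and substituting in (11) produces exactly these terms. Hence
$$T(k)=\prod_j(1-\kappa\lambda_j).\tag{24}$$

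Suppose $T>0$ on $[0,k_*]$. Then every $t_j=2k_*^2\lambda_j/9$ is less than $1$, and
$$1+r\equiv\frac{T(k_*/\sqrt2)^2}{T(k_*)}=\prod_j\Big[1+\frac{t_j^2}{4(1-t_j)}\Big].\tag{25}$$
Every factor is at least $1$, so no cancellation is possible. In particular $t_j^2\le4r(1+|t_j|)$, which gives
$$\|\mathcal A\|\le\frac{9}{k_*^2}\big(r+\sqrt{r+r^2}\big).$$
If $r=0$, then $\mathcal A=0$, so $d\sigma=0$ and $\Omega$ is constant.

Now let $z_1>0$. Take $\varphi=\tilde\tau\,\Gamma(x,\tilde x)/x$ for $z_1\le\tilde z\le z_2$, and zero elsewhere. Let $\psi$ equal $1$ on that interval and fall linearly in $X$ to zero at $0$ and $X_0$. The right side of (20) is then $\Omega_*\langle\varphi,\mathcal A\psi\rangle$. For $\tilde x<x$ and $\tilde x>x$, the derivative $|d\varphi/d\tilde\tau|$ equals, respectively,
$$\frac{(\tilde x+x_1)(x_2-x)}{x(x_2-x_1)}\qquad\text{and}\qquad\frac{(x_2+\tilde x)(x-x_1)}{x(x_2-x_1)} .$$
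Both are at most $2$. Since $dX=a\,d\tau$, we get $\|\varphi\|^2\le4(1+z_2)$. Moreover $\|\psi\|^2=1/X(z_2)+1/[X_0-X(z_1)]$. This proves the last result.

**Theorem 3.** *Let $\Omega_b=0$, let $c_s^2$ have arbitrary sign, and let $T>0$ on $[0,k_*]$. Then $r\ge0$, with equality only for $\Lambda$CDM. For $0<z_1\le z\le z_2$,*
$$\Big|\frac{H_\Lambda^2}{H^2}-1\Big|\le18\,\Omega_*\big(r+\sqrt{r+r^2}\big)\frac{H_0^2}{k_*^2}\left[\frac{1+z_2}{X(z_2)}+\frac{1+z_2}{X_0-X(z_1)}\right]^{1/2}.\tag{26}$$

To see the size of these bounds, take $k_*=0.1\,h\,{\rm Mpc}^{-1}\simeq300H_0$, $\epsilon=0.1$, $\Omega_b=0.05$, $\Omega_0\simeq\Omega_*\simeq0.3$ and $z_2=2.5$. Theorem 1 says that $k_*^2\ell^2\le0.107$ is necessary and $k_*^2\ell^2\le0.100$ is sufficient. Every stable fluid that passes the test therefore has
$$H_0^2\ell^2<1.2\times10^{-6},\qquad 0\le\mu-\mu_\Lambda<2\times10^{-5}.\tag{27}$$
Even $\epsilon=0.5$ allows only $1.4\times10^{-4}$ mag.

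In Theorem 3, $|T-1|\le0.1$ implies $r<0.35$. If the expansion decelerates for $z>z_2$, then $X\ge a\tau/2$ at $z_2$. With $z_1=0.1$, $H(z_1)\simeq1.05$ and $H(z_2)\simeq3.7$, the right side of (26) is below $10^{-3}$.

These values of $\epsilon$ and $k_*$ are illustrative inputs, and we have made no fit to data. They are comparable to existing sensitivity: using $W\le a$ in (15), the lensing limit $c_s^2<10^{-5.9}$ of [15] corresponds to $H_0^2\ell^2\lesssim3\times10^{-6}$.

Particular models can now be tested by one integral. For the best fit of [6], $1/\Omega=(1-\bar A+\bar Aa^6)^{1/2}/(1-\bar A)$. It grows by more than $1.33$ between $a=0.5$ and $a=0.8$, where (21) gives $W>0.0137$. Hence $H_0^2\ell^2>4\times10^{-3}$, and $T$ falls below $1/2$ before $k=0.005\,h\,{\rm Mpc}^{-1}$.

For a sudden drop of the pressure from $0$ to its present value at $a=a_t$, the function $\Omega$ falls by $\Omega_\Lambda a_t^3$, with $\Omega_\Lambda=1-\Omega_0$. Then
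$$H_0^2\ell^2=\frac{2}{15}\Big(1-\frac{X(a_t)}{X_0}\Big)\frac{\Omega_\Lambda a_t^4}{\Omega_0(\Omega_0+\Omega_\Lambda a_t^3)} .\tag{28}$$
At $z_t=2$ this exceeds $9\times10^{-3}$, and (27) requires $z_t\gtrsim30$. This contradicts the viability of adiabatic transitions at redshifts of a few, proposed in [11, 12]. The instantaneous Jeans length used there misses the impulse given by the pressure gradient, which by (9) stays finite as the duration goes to zero. On the other hand, (28) accounts for the preference for early transitions in [14], whose fit is more restrictive for that particular family.

The conclusion anticipated in [7] thus holds for every stable barotropic fluid with $f>\epsilon$, baryons included, although the quantity that must be small is the integral $\ell^2$ and not the sound speed itself. Such a fluid cannot preserve the shape of the potential spectrum and also improve measurably on the $\Lambda$CDM fit to supernovae. In particular, it cannot produce the percent-level departures suggested by recent distance data [22].

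The proofs concern linear perturbations and the total potential, and they constrain the expansion before the epoch at which that potential is measured. They do not cover non-adiabatic pressure [23, 24], or nonlinear clustering that changes the average equation of state [25, 26]. Within linear barotropic theory, the extension of Theorem 3 to $\Omega_b>0$ remains open.

**References**

[1] A.G. Riess et al., Astron. J. **116**, 1009 (1998);

[2] S. Perlmutter et al., Astrophys. J. **517**, 565 (1999);

[3] A. Kamenshchik, U. Moschella and V. Pasquier, Phys. Lett. **B511**, 265 (2001);

[4] N. Bilić, G.B. Tupper and R.D. Viollier, Phys. Lett. **B535**, 17 (2002);

[5] M.C. Bento, O. Bertolami and A.A. Sen, Phys. Rev. **D66**, 043507 (2002);

[6] R. Colistete Jr., J.C. Fabris, S.V.B. Gonçalves and P.E. de Souza, *Dark energy, dark matter and the Chaplygin gas*, arXiv preprint (October 2002);

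[7] H.B. Sandvik, M. Tegmark, M. Zaldarriaga and I. Waga, *The end of unified dark matter?*, astro-ph/0212114;

[8] L.M.G. Beça, P.P. Avelino, J.P.M. de Carvalho and C.J.A.P. Martins, *The role of baryons in unified dark matter models*, astro-ph/0303564;

[9] V. Gorini, A.Yu. Kamenshchik, U. Moschella, O.F. Piattella and A.A. Starobinsky, arXiv:0711.4242;

[10] Y. Urakawa and T. Kobayashi, arXiv:0907.1191;

[11] O.F. Piattella, D. Bertacca, M. Bruni and D. Pietrobon, *Unified dark matter models with fast transition*, arXiv:0911.2664;

[12] M. Bruni, R. Lazkoz and A. Rozas-Fernández, arXiv:1210.1880;

[13] R.R. Cuzinatto, L.G. Medeiros, E.M. de Morais and R.H. Brandenberger, arXiv:1802.01232;

[14] D. Castelão, A. Rozas-Fernández and I. Tereno, *Testing cosmological structure formation in a unified dark matter-energy model with fast transition*, arXiv:2606.30880;

[15] M. Kunz, S. Nesseris and I. Sawicki, arXiv:1604.05701;

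[16] S. Ilić, M. Kopp, C. Skordis and D.B. Thomas, *Dark matter properties through cosmic history*, arXiv:2004.09572;

[17] C.-P. Ma and E. Bertschinger, Astrophys. J. **455**, 7 (1995);

[18] V.F. Mukhanov, H.A. Feldman and R.H. Brandenberger, Phys. Rep. **215**, 203 (1992);

[19] I.S. Kac and M.G. Krein, Amer. Math. Soc. Transl. (2) **103**, 19 (1974);

[20] J. Eckhardt and A. Kostenko, Invent. Math. **204**, 939 (2016);

[21] B. Simon, **Trace Ideals and Their Applications**, 2nd ed., AMS, Providence (2005), chapter 3;

[22] DESI Collaboration, *DESI DR2 results II*, arXiv:2503.14738;

[23] R.R.R. Reis, I. Waga, M.O. Calvão and S.E. Jorás, Phys. Rev. **D68**, 061302 (2003);

[24] J. de Cruz Pérez, D. Jaramillo-Garrido, A.L. Maroto and P. Martín-Moruno, arXiv:2607.19494;

[25] P.P. Avelino, K. Bolejko and G.F. Lewis, *Nonlinear Chaplygin gas cosmologies*, arXiv:1403.1718;

[26] A. Abdullah, A.A. El-Zant and A. Ellithi, arXiv:2108.03260.
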